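\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tri}{\triangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\aut}{\mathrm{Aut}}

\begin{document}

\title{Chow stability and symmetry of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct toric Fano manifolds that are not symmetric in the sense of Batyrev and Selivanova, although all of their pluri-anticanonical embeddings are Chow polystable. We also prove that an asymptotically Chow semistable toric Fano $n$-fold is Chow polystable from the exponent $(3n+3)^8$ on, and that no bound sublinear in $n$ is possible.
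\end{abstract}

\maketitle

\section{Introduction}
Symmetry is one of the oldest sources of K\"ahler--Einstein metrics on Fano manifolds. Let $X$ be a complex toric Fano manifold of dimension $n$, let $\tri\subset M_\RR$ be its reflexive moment polytope, and let $W$ be the group of automorphisms of the lattice $M$ preserving $\tri$. One calls $X$ \emph{symmetric} if $W$ fixes no non-zero vector. Batyrev and Selivanova \cite{BS} proved that a symmetric $X$ is K\"ahler--Einstein, and asked about the converse. Wang and Zhu \cite{WZ} then showed that $X$ is K\"ahler--Einstein exactly when the barycenter of $\tri$ is the origin. Through a computer search, Nill and Paffenholz \cite{NP} found that there are exactly three non-symmetric K\"ahler--Einstein examples with $n\le 8$.

Asymptotic Chow stability is a stronger requirement. Building on \cite{Don, Mab, Fut, FOS}, Ono \cite[Corollary 1.7]{Ono1} showed that $(X,-K_X)$ is asymptotically Chow semistable if and only if
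\begin{equation}\label{bary}
\sum_{p\in k\tri\cap M}p=0
\end{equation}
for every $k\geq 1$. A symmetric polytope clearly satisfies these identities. The three polytopes of Nill and Paffenholz do not, by the computations of Ono, Sano and Yotsutani \cite{OSY} and of Jin and Rubinstein \cite[Example 9.6]{JR}; see also the survey \cite{JRZ}. So the following quantized form of the question of Batyrev and Selivanova has a positive answer for $n\le 8$. As far as we know, it has remained open in general.

\begin{ques}\label{Q}
Must a toric Fano manifold $X$ be symmetric if $(X,-K_X)$ is asymptotically Chow semistable?
\end{ques}

We show that the answer is no, even when Chow polystability is assumed for \emph{every} exponent. We also show that symmetry does not force Chow semistability for small exponents.

All our examples have the same shape. A \emph{list of rank $r$} is a finite collection $\cA$ of pairs $(m_j,a_j)$, repetitions allowed, with $m_j\in\ZZ$, $a_j\in\ZZ^r\setminus\{0\}$ and $\sum_i|a_{j,i}|\le m_j$. Let $X(\cA)$ be the fiber product over $\prod_j\PP^{m_j}$ of the $\PP^1$-bundles
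\[
\PP\big(\cO\oplus\cO(a_{1,i},a_{2,i},\dots)\big),\qquad 1\le i\le r.
\]
This is a toric Fano manifold of dimension $r+\sum_j m_j$. We write $(m,\pm a)$ for the two entries $(m,a)$, $(m,-a)$, and $(m,Hb)$ for the entries $(m,hb)$, $h\in H$, where
\[
H=\{\mathrm{sgn}(\pi)\,\pi\mid \pi\in S_r\}<\mathrm{GL}(r,\ZZ).
\]
Consider the manifolds attached to the following lists.
\begin{enumerate}
\item $X_1$: here $r=5$, $b=(-2,-1,0,1,3)$, and the list is
\[
(1,\pm e_2),\quad (1,\pm e_3),\quad (1,\pm e_3),\quad (2,\pm e_4),\quad (2,\pm 2e_5),\quad (7,Hb).
\]
Its dimension is $859$.
\item $X_2=X_2(r,m)$: here $r\ge 8$, $b=(1,2,\dots,r)$, $m\geq r(r+1)/2$, and the list is
\[
(m_i,\pm c_ie_i)\ \ (1\le i\le r),\qquad (m,Hb),
\]
where $m_i=r-2-\lceil i/2\rceil$, and $c_i=1$ for odd $i$, $c_i=2$ for even $i$.
\item $X_3=X_3(m)$: here $r=1$ and the list is $(m,\pm m)$. Its dimension is $2m+1$.
\end{enumerate}

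\begin{theo}\label{main}
The manifolds above have the following properties.
\begin{enumerate}
\item $X_1$ is not symmetric, and $(X_1,-K_{X_1})$ is asymptotically Chow polystable.
\item $X_2$ is not symmetric. In fact $\aut(X_2)$ is connected and its center has dimension $r$. If $r$ is large, and $m$ is large depending on $r$, then $(X_2,-kK_{X_2})$ is Chow polystable for every $k\geq1$.
\item $X_3$ is symmetric, and $(X_3,-kK_{X_3})$ is Chow unstable for $1\le k\le m/10$.
\end{enumerate}
\end{theo}

By the last case, the exponent at which stability sets in can grow linearly with the dimension. Our second result says that it never grows faster than a polynomial. For large $k$ depending on $X$, polystability is known from the analytic work cited above, and combinatorial criteria are given in \cite{Lee, LY}. We know of no earlier bound that is explicit in $n$.

\begin{theo}\label{eff}
Let $X$ be a K\"ahler--Einstein toric Fano manifold of dimension $n$, and let $k\geq(3n+3)^8$. If \eqref{bary} holds for this $k$, then $(X,-kK_X)$ is Chow polystable. Otherwise it is Chow unstable.
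\end{theo}

The first two examples rest on an elementary fact. An odd polynomial invariant under $H$ is alternating, so it has no monomial with two equal exponents. Consequently an $H$-invariant measure looks centrally symmetric to any polynomial of low degree in each variable. The entries $(m,Hb)$ supply such a measure. The remaining entries destroy the $H$-symmetry, but their degree is too low to move any barycenter.

Section 2 recalls the convex-geometric criterion for Chow stability and describes the polytope of $X(\cA)$. Section 3 contains the proof of Theorem \ref{eff}. The last three sections take up $X_1$, $X_2$ and $X_3$ in turn. The longest argument is the one for $X_2$, where the estimates must be uniform in $k$.

\section{Basics on Chow stability and toric bundles}

\subsection{The convexity criterion}
Let $\tri$ be the moment polytope of a toric Fano manifold $X$. We write $\mu$ for the uniform probability measure on $\tri$, and $\mu_k$ for the uniform probability measure on the finite set $\tri_k:=\tri\cap\frac1kM$. The integral of $f$ against a measure $\nu$ is denoted by $\nu(f)$. Convex functions are always assumed continuous, and volumes of faces are normalized by the lattice.

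For the torus of diagonal matrices, the following criterion is due to Ono \cite{Ono2}. The passage to the full special linear group uses Kempf's theorem \cite{Kem}, and is carried out by Lee, Li, Sturm and Wang \cite[\S2]{LLSW}.

\begin{theo}\label{crit}
Fix $k\geq1$. If $(X,-kK_X)$ is Chow semistable, then
\begin{equation}\label{HH}
\mu_k(f)\geq\mu(f)\qquad\text{for every convex } f:\tri\to\RR .
\end{equation}
If \eqref{HH} holds, with equality only for affine $f$, then $(X,-kK_X)$ is Chow polystable.
\end{theo}

In these references the signs are reversed, and $f$ ranges over the convex envelopes of functions on $\tri_k$. The form above follows: replacing a convex $f$ by the convex envelope of $f|_{\tri_k}$ leaves $\mu_k(f)$ unchanged and does not decrease $\mu(f)$. Applying \eqref{HH} to affine functions shows that $\mu_k$ and $\mu$ have the same barycenter whenever $(X,-kK_X)$ is Chow semistable.

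\subsection{Bundles over products of projective spaces}
Fix a list $\cA$ of rank $r$, and put $Q=[-1,1]^r$ and $Q_k=Q\cap\frac1k\ZZ^r$. Let $M$ be the lattice of integer vectors $(x_i,y_{j,l})$, where $1\le i\le r$ and $0\le l\le m_j$, satisfying $\sum_l y_{j,l}=\la a_j,x\ra$ for all $j$. Put
\[
\tri=\{(x,y)\in M_\RR\mid x\in Q,\ y_{j,l}\geq-1\}.
\]
Since $m_j+1+\la a_j,x\ra\geq1$ on $Q$, the formula
\begin{equation}\label{param}
y_{j,l}=-1+(m_j+1+\la a_j,x\ra)\,\xi_{j,l},\qquad \xi_{j,l}\geq0,\quad\sum_l\xi_{j,l}=1,
\end{equation}
identifies $\tri$, face by face, with the product of $Q$ and a collection of simplices. The facet normals at a vertex consist of one of $\pm x_i$ for each $i$, and all but one of the $y_{j,l}$ for each $j$. They form a basis of the dual lattice. So $\tri$ is smooth and reflexive, and its normal fan is the fan of $X(\cA)$.

\begin{lemm}\label{weyl}
Suppose that the identity is the only signed permutation of the coordinates of $\ZZ^r$ preserving $\cA$. Then the subspace fixed by $W$ has dimension $r$. If moreover $\cA$ has no repeated entry and $X(\cA)$ is K\"ahler--Einstein, then $\aut(X(\cA))$ is connected and its center has dimension $r$.
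\end{lemm}

\begin{proof}
The minimal sets of facets with empty intersection correspond to the sets of normals $\{x_i,-x_i\}$ and $\{y_{j,0},\dots,y_{j,m_j}\}$. The group $W$ permutes these sets. A set of the first kind has sum zero, and one of the second kind has sum $\la a_j,x\ra\neq0$. So each element of $W$ induces a signed permutation of the $x_i$ that preserves $\cA$, and therefore fixes every $x_i$. It follows that $W$ is generated by $\prod_jS_{m_j+1}$ and the exchanges of equal entries of $\cA$. Its fixed subspace is
\begin{equation}\label{fixed}
\{(x,y)\mid y_{j,l}=\la a_j,x\ra/(m_j+1)\text{ for all }j,l\}\cong\RR^r .
\end{equation}

Without repeated entries, $W=\prod_jS_{m_j+1}$. These permutations are realized by the connected group $\prod_j\mathrm{SL}(m_j+1)$, which acts on $X(\cA)$. The normalizer of the maximal torus meets every component of $\aut(X(\cA))$, and its quotient by the torus is $W$. Hence $\aut(X(\cA))$ is connected. It is reductive by Matsushima's theorem \cite{Mat}, so its center has the same dimension as \eqref{fixed}.
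\end{proof}

Let $\lambda$ and $\lambda_k$ be the images of $\mu$ and $\mu_k$ under $(x,y)\mapsto x$. By \eqref{param}, $\lambda$ is proportional to $u\,dx$ on $Q$, and $\lambda_k$ is proportional to $u_k$ times the counting measure on $Q_k$, where
\begin{equation}\label{u}
u(x)=\prod_j\Big(1+\frac{\la a_j,x\ra}{m_j+1}\Big)^{m_j},\qquad
u_k(x)=\prod_j\prod_{l=1}^{m_j}\Big(1+\frac{\la a_j,x\ra}{m_j+1+l/k}\Big).
\end{equation}
The barycenters of $\mu$ and $\mu_k$ are fixed by $\prod_jS_{m_j+1}$, so they lie in \eqref{fixed}. Thus they vanish as soon as the barycenters of $\lambda$ and $\lambda_k$ do. Stability can also be tested on the cube.

\begin{lemm}\label{cube}
Fix $k\ge1$. Suppose that $\lambda_k(F)\geq\lambda(F)$ for every convex $F:Q\to\RR$, with equality only for affine $F$. Then $(X(\cA),-kK_{X(\cA)})$ is Chow polystable.
\end{lemm}

\begin{proof}
Let $f$ be convex on $\tri$, and let $F(x)$ be its mean over the fiber above $x$. The point \eqref{param} is affine in $x$ for fixed $\xi$, so $F$ is convex.

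Fix $x\in Q_k$, and put $D_j=k(m_j+1+\la a_j,x\ra)$. Choose $\xi$ uniformly. Given $\xi$, let the $Z_j\in\ZZ^{m_j+1}$ be independent multinomial vectors with $D_j$ trials and probabilities $\xi_{j,l}$. The point with coordinates $y_{j,l}=-1+Z_{j,l}/k$ has conditional mean \eqref{param}. By Dirichlet's integral, each possible value of $Z_j$ has probability $D_j!\,m_j!/(D_j+m_j)!$. So this point is uniformly distributed on the fiber of $\tri_k$ above $x$. Jensen's inequality and the hypothesis give
\[
\mu_k(f)\geq\lambda_k(F)\geq\lambda(F)=\mu(f).
\]

In particular $\mu_k$ and $\mu$ agree on affine functions. So in the case of equality we may assume $f\geq f(0)=0$. For $\xi$ in the interior, the random point hits every vertex of the fiber with positive probability. Equality in Jensen's inequality then makes $f$ affine, hence zero, on the fiber above $x=0$. Thus $F$ is affine, $F\geq0$ and $F(0)=0$. It follows that $F=0$, and so $f=0$.
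\end{proof}

\section{Large exponents.}
In this section we prove Theorem \ref{eff}. We combine a trapezoid rule with the decomposition of $\tri$ into cones over its facets. This scheme was used for certain polygons in \cite{LLSW} and developed with triangulations in \cite{Lee, LY}. Here we obtain the trapezoid rule by patching together multilinear interpolations, which keeps all constants polynomial in $n$.

By \cite{WZ}, the barycenter of $\tri$ is $0$. Throughout the section we put
\[
N=n+1,\qquad k\geq(3N)^8,\qquad \eps=24N^4/k,\qquad V=k^n\vol(\tri).
\]
Let $d\sigma$ be the lattice measure on $\partial\tri$. We need two estimates.
\begin{itemize}
\item \emph{Trapezoid rule.} For a convex $f\geq0$, let $\Sigma$ and $\Sigma'$ be the sums of $f$ over $\tri_k$ and over $\tri_k\cap\partial\tri$. Then
\begin{equation}\label{trap}
k^n\int_\tri f\le(1+\eps^2)\Sigma-\Big(\frac12-\eps\Big)\Sigma',\qquad
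k^{n-1}\int_{\partial\tri}f\,d\sigma\le(1+2\eps)\Sigma'.
\end{equation}
\item \emph{Lattice point count.}
\begin{equation}\label{count}
(1-\eps^2)\,|\tri_k|\le V\Big(1+\frac{n(1+5\eps)}{2k}\Big).
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{eff}]
If \eqref{bary} fails, then $\mu_k$ and $\mu$ have different barycenters, and $(X,-kK_X)$ is Chow unstable by Theorem \ref{crit}.

Suppose that \eqref{bary} holds, and let $f$ be convex and not affine. After subtracting an affine function, we have $f\geq f(0)=0$ and $\mu(f)>0$. Every facet is at lattice distance one from $0$, and $f(tx)\le tf(x)$ for $0\le t\le1$. Hence
\[
\int_\tri f=\int_{\partial\tri}\int_0^1f(tx)\,t^{n-1}dt\,d\sigma(x)\le\frac1N\int_{\partial\tri}f\,d\sigma .
\]
Together with \eqref{trap}, this gives
\[
(1+\eps^2)\Sigma\geq V\mu(f)\Big(1+\frac{N(1-4\eps)}{2k}\Big).
\]
In view of \eqref{count}, we get $\mu_k(f)>\mu(f)$ provided that
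\[
\frac{1-\eps^2}{1+\eps^2}\Big(1+\frac{N(1-4\eps)}{2k}\Big)>1+\frac{n(1+5\eps)}{2k}.
\]
The left side is at least $1+\frac{N(1-4\eps)}{2k}-3\eps^2$. So it is enough to have $9N\eps+6k\eps^2<1$. This holds because
\[
9N\eps+6k\eps^2=\frac{216N^5+3456N^8}{k}\le\frac{3672}{6561}.
\]
Theorem \ref{crit} now applies.
\end{proof}

\begin{proof}[Proof of \eqref{trap} and \eqref{count}]
Write $\tri=\{\ell_1\geq0,\dots,\ell_d\geq0\}$, where $\ell_j=1+\la v_j,\cdot\ra$ and the $v_j$ are the primitive facet normals. We use three facts.
\begin{enumerate}
\item[(a)] $d\le3n$. This is Casagrande's bound \cite{Cas} for the number of vertices of a simplicial reflexive polytope.
\item[(b)] $|\la v_j,e\ra|\le N$ for every primitive edge vector $e$. Indeed, the distance from the barycenter of a convex body to a supporting hyperplane is at least $1/N$ of the corresponding width. So $0\le\ell_j\le N$ on $\tri$.
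\item[(c)] For $x\in\tri$, the facets with $\ell_j(x)<1/N$ have a common vertex. Indeed, $x$ is a convex combination of at most $N$ vertices, one of which has weight at least $1/N$. At that vertex each such $\ell_j$ is a non-negative integer less than $1$.
\end{enumerate}

\emph{Step 1. The interpolation.}
Choose a piecewise quadratic $C^1$ function $\eta:\RR\to[0,1]$ that equals $1$ on $(-\infty,\frac1{2N}]$ and $0$ on $[\frac1N,\infty)$, with $|\eta'|\le4N$ and $|\eta''|\le16N^2$. For $S\subset\{1,\dots,d\}$ put
\[
\chi_S=\prod_{j\in S}\eta(\ell_j)\prod_{j\notin S}(1-\eta(\ell_j)),
\]
so that $\sum_S\chi_S=1$. Call $S$ \emph{admissible} if its facets have a common vertex. By (c), $\chi_S$ vanishes on $\tri$ unless $S$ is admissible.

For each admissible $S$ fix such a vertex. The $n$ functions $\ell_j$ vanishing there are affine lattice coordinates $t_1,\dots,t_n$. Put
\[
\Lambda_S(x,p)=\prod_{i=1}^n\big(1-k|t_i(x)-t_i(p)|\big)_+,\qquad p\in\tfrac1kM.
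\]
For fixed $x$ these numbers form a probability distribution on $\frac1kM$ with mean $x$. By (b),
\begin{equation}\label{near}
\Lambda_S(x,p)\neq0\quad\Longrightarrow\quad|\ell_j(x)-\ell_j(p)|\le N^2/k\ \text{ for all }j.
\end{equation}

Suppose that $\chi_S(x)\Lambda_S(x,p)\neq0$. For $j\notin S$ we then have $\ell_j(x)>\frac1{2N}$, and hence $\ell_j(p)>0$. So each of $x$ and $p$ lies in $\tri$ if and only if its coordinates $t_i$ are non-negative. In particular $x\in\tri$ implies $p\in\tri_k$. By convexity,
\[
f(x)\le\sum_{p\in\tri_k}\varphi_p(x)f(p)\quad\text{on }\tri,\qquad\text{where }\varphi_p(x)=\sum_{S\text{ admissible}}\chi_S(x)\Lambda_S(x,p).
\]
Also $\sum_{p\in\tri_k}\varphi_p=1$ on $\tri$.

\emph{Step 2. The weights.}
Let $p\in\tri_k$ lie on exactly $c$ facets. Put $\omega(p)=k^n\int_\tri\varphi_p$ and $\omega'(p)=k^{n-1}\int_{\partial\tri}\varphi_p\,d\sigma$. We claim that
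\begin{equation}\label{omega}
|2^c\omega(p)-1|\le2\eps,\qquad \omega'(p)\le c\,2^{1-c}(1+2\eps),\qquad|\omega(p)-1|\le\eps^2\ \text{ if }c=0.
\end{equation}
Since $c\,2^{1-c}\le1$, these bounds and Step 1 imply \eqref{trap}.

By Step 1, only the admissible sets $S$ that contain the $c$ facets through $p$ contribute to $\varphi_p$. The values $\chi_S(p)$ for these sets add up to $1$. For each of them the integral over $\tri$ may be taken over the orthant $\{t_i\ge0\}$, on which $k^n\Lambda_S(\cdot,p)$ has mass $2^{-c}$. Thus
\[
2^c\omega(p)=\sum_S\rho_S(\chi_S),
\]
where $\rho_S$ is a probability measure carried by $\{\Lambda_S(\cdot,p)\neq0\}$. If $c=0$, each $\rho_S$ has mean $p$. In the same way, each facet through $p$ contributes to $\omega'(p)$ a sum of this form multiplied by $2^{1-c}$. The other facets contribute nothing.

Put $\theta=4N^3/k$, so that $2d\theta\le\eps$ by (a). Let $A_{S,j}$ be the value at $p$ of the $j$-th factor of $\chi_S$. By \eqref{near}, on the support of $\rho_S$ this factor is the sum of $A_{S,j}$, a term linear in $x-p$ of size at most $\theta$, and a remainder of size at most $\theta^2/2$. Therefore
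\[
|\rho_S(\chi_S)-\chi_S(p)|\le\prod_j\big(A_{S,j}+\theta+\theta^2/2\big)-\prod_jA_{S,j}.
\]
The right side, summed over all subsets $S$, equals $(1+\theta)^{2d}-1\le2\eps$. If $c=0$, the part of the expanded product that is linear in $x-p$ integrates to zero. We may then subtract $\theta\sum_j\prod_{i\neq j}A_{S,i}$ from the right side, and the sum becomes $(1+\theta)^{2d}-1-2d\theta\le\eps^2$. This proves \eqref{omega}.

\emph{Step 3. The count.}
Let $E_1$ and $E_2$ be the numbers of points of $\tri_k$ lying on at least one and on at least two facets. Since $\sum_p\omega(p)=V$, \eqref{omega} gives
\[
V\geq(1-\eps^2)(|\tri_k|-E_1)+\Big(\frac12-\eps\Big)(E_1-E_2),
\]
and hence
\begin{equation}\label{E}
(1-\eps^2)|\tri_k|\le V+\Big(\frac12+\eps\Big)E_1+\frac12E_2 .
\end{equation}

Let $G$ be a face of dimension $s$. The parallelepiped spanned by the primitive edge vectors at a vertex of $G$ is a fundamental domain for the lattice of $G$, and it lies in a translate of $sG$. Hence
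\[
|kG\cap M|\le(k+s)^s\vol(G)\le(1+\eps)k^s\vol(G).
\]
The facets have total volume $n\vol(\tri)$, so $E_1\le(1+\eps)nV/k$.

If $G'$ is a facet of a facet $G$, then $G$ contains a pyramid over $G'$ of lattice height at least one, so $\vol(G')\le n\vol(G)$. By (a), the faces of codimension two have total volume at most $\frac32n^3\vol(\tri)$. Thus $E_2\le2n^3V/k^2\le\eps nV/k$. Substituting these bounds in \eqref{E} gives \eqref{count}.
\end{proof}

\section{$X_1$.}
We prove a statement that covers $X_2$ as well.

\begin{prop}\label{hidden}
Let $r\geq5$, and let $\cA$ be the union of lists $\cA_1,\dots,\cA_r$ and $(m,Hb)$, where
\begin{enumerate}
\item $\cA_i$ is a possibly empty union of pairs $(m',\pm ce_i)$, and the sum of the numbers $m'$ over all its entries is at most $2(r-3)$;
\item the $\cA_i$ are pairwise different when regarded as lists of rank one;
\item the coordinates of $b$ are distinct and have non-zero sum.
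\end{enumerate}
Then $\mu$ and all the $\mu_k$ have barycenter $0$, and the identity is the only signed permutation preserving $\cA$.
\end{prop}

\begin{proof}
By \eqref{u}, each of the measures $\lambda$ and $\lambda_k$ has the form $w_1(x_1)\cdots w_r(x_r)\,\tau$. Here $\tau$ is an $H$-invariant measure on $Q$, coming from the entries $(m,Hb)$. By (1), each $w_i$ is an even polynomial of degree at most $2(r-3)$.

Consider a monomial occurring in $x_iw_1\cdots w_r$. Its total degree is odd. The exponents of the $r-1$ variables other than $x_i$ lie in $\{0,2,\dots,2(r-3)\}$, a set with $r-2$ elements. So two variables $x_s$ and $x_t$ have the same exponent. The element $-(s\,t)$ of $H$ preserves $\tau$ and changes the sign of the monomial. Hence the monomial has integral zero against $\tau$. Summing over monomials gives $\lambda(x_i)=\lambda_k(x_i)=0$, and the first claim follows.

Now let $g$ be a signed permutation preserving $\cA$. No vector of $Hb$ lies on a coordinate axis. So $g$ preserves $Hb$ and $\bigcup_i\cA_i$ separately, and by (2) it is diagonal. Let $I$ be the set of coordinates whose sign it changes, and put $\beta=\sum_ib_i\neq0$.

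A vector $\mathrm{sgn}(\pi)\pi b$ has coordinate sum $\mathrm{sgn}(\pi)\beta$. Therefore $\sum_{i\in I}(\pi b)_i\in\{0,\beta\}$ for every even $\pi$. The alternating group is transitive on subsets of a given size. If $0<|I|<r$, the sums of $|I|$ of the distinct numbers $b_i$ take at least three values, a contradiction. If $|I|=r$, then $-b\in Hb$. Comparing coordinate sums gives $b=\pi b$ with $\pi$ odd, which is impossible. So $g$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For $X_1$, the sums in condition (1) are $0,2,4,4,4$. The five lists are different, and $b$ has distinct coordinates with sum $1$. By Proposition \ref{hidden} and Lemma \ref{weyl}, the group $W$ fixes a subspace of dimension $5$, the barycenter of $\tri$ is $0$, and \eqref{bary} holds for all $k$. So $X_1$ is not symmetric, it is K\"ahler--Einstein by \cite{WZ}, and Theorem \ref{eff} applies.
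\end{proof}

\section{$X_2$.}
The list of $X_2$ also satisfies the hypotheses of Proposition \ref{hidden}, and it has no repeated entry. So the assertions on symmetry and on $\aut(X_2)$ follow from \cite{WZ} and Lemma \ref{weyl}. It remains to verify the hypothesis of Lemma \ref{cube} for all $k$ at once. We do this through a stronger inequality, which is preserved by products and by small perturbations.

For a list of rank $r$, define a probability measure $\nu_k$ on $Q_k$ by
\[
\nu_k(p)=\int_Q\prod_i(1-k|x_i-p_i|)_+\,d\lambda(x).
\]
Then $\nu_k(F)\geq\lambda(F)$ for convex $F$, with equality for affine $F$. Let $\sigma_k$ be the measure on $Q_k$ that gives mass $k^{-r}$ to each interior point and $k^{1-r}$ to each boundary point. Its total mass is bounded independently of $k$. The function $u$ is smooth and positive on $Q$, and $u_k$ is positive with $u_k=u+O(1/k)$. So there is a constant $C$, depending on the list but not on $k$, such that
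\begin{equation}\label{size}
C^{-1}k^{-r}\le\lambda_k(p),\,\nu_k(p)\le Ck^{-r},\qquad|\lambda_k(p)-\nu_k(p)|\le\frac Ck\,\sigma_k(p).
\end{equation}
Put $[F]_k=\min_\ell\sigma_k(|F-\ell|)$, where $\ell$ runs over affine functions.

\begin{defi}
A list is \emph{good} if there is $\gamma>0$ such that
\[
\lambda_k(F)-\nu_k(F)\geq\frac\gamma k\,[F]_k
\]
for every $k\geq1$ and every convex $F:Q\to\RR$.
\end{defi}

A good list satisfies the hypothesis of Lemma \ref{cube} for every $k$. Indeed, a convex $F$ with $[F]_k=0$ agrees with an affine function at the center and at the vertices of $Q$, and hence everywhere.

The empty list of rank one is good. Here $\lambda_k$ is uniform and $\nu_k$ is the usual trapezoid rule. If $\ell$ is the chord of a convex $F$ over $[-1,1]$, then
\begin{equation}\label{base}
\lambda_k(F)-\nu_k(F)=\frac{\nu_k(\ell-F)}{2k+1}=\frac{\sigma_k(|F-\ell|)}{2(2k+1)} .
\end{equation}

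\begin{lemm}\label{pert}
Let $\cA$ be a good list of rank $r$, and let $B\subset\ZZ^r\setminus\{0\}$ be a finite set with sum zero. Form $\cA^m$ by adding to $\cA$ the entries $(m,b)$, $b\in B$. Suppose that for all large $m$ the measures $\lambda^m$ and $\lambda^m_k$, $k\geq1$, of $\cA^m$ have barycenter $0$. Then $\cA^m$ is good for all large $m$.
\end{lemm}

\begin{proof}
All implied constants are independent of $m$ and $k$. Put $\Phi(s,x)=\sum_{b\in B}\log(1+s\la b,x\ra)$. Since $B$ has sum zero, $\Phi$ and $\nabla_x\Phi$ are $O(s^2)$, and $\partial_s\Phi$ is $O(s)$, uniformly on $Q$ as $s\to0$. The new entries multiply $u$ and $u_k$ by
\[
v=\exp\big(m\Phi(s_0,\cdot)\big),\qquad v_k=\exp\sum_{l=1}^m\Phi(s_l,\cdot),\qquad\text{where }s_l=\frac1{m+1+l/k}.
\]
As $|s_l-s_0|\le\frac1{mk}$, we obtain $\|v-1\|_{C^1}=O(\frac1m)$ and $\sup|v_k-v|=O(\frac1{mk})$.

Let $\tilde v=v/\lambda(v)$. Then $\lambda^m=\tilde v\lambda$ and $\|\tilde v-1\|_{C^1}=O(\frac1m)$, so
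\[
\nu^m_k(p)=\nu_k(p)\big(\tilde v(p)+O(\tfrac1{mk})\big).
\]
Summing over $p$ gives $\nu_k(\tilde v)=1+O(\frac1{mk})$. By \eqref{size},
\[
\lambda_k(\tilde v)=\nu_k(\tilde v)+(\lambda_k-\nu_k)(\tilde v-1)=1+O(\tfrac1{mk}).
\]
Hence
\[
\lambda^m_k(p)=\frac{\lambda_k(p)v_k(p)}{\lambda_k(v_k)}=\lambda_k(p)\big(\tilde v(p)+O(\tfrac1{mk})\big).
\]
Using \eqref{size} again, the signed measure $\rho=(\lambda^m_k-\nu^m_k)-(\lambda_k-\nu_k)$ satisfies $|\rho(p)|\le\frac{C'}{mk}\sigma_k(p)$.

Both brackets in $\rho$ vanish on affine functions: the first by hypothesis, the second because $\cA$ is good. So $|\rho(F)|\le\frac{C'}{mk}[F]_k$ for every $F$. Thus $\cA^m$ is good as soon as $m$ is large and $C'/m<\gamma$.
\end{proof}

\begin{lemm}\label{prod}
Let $\cA_1,\dots,\cA_r$ be good lists of rank one. Place $\cA_i$ on the $i$-th coordinate axis of $\ZZ^r$. Then their union is good.
\end{lemm}

\begin{proof}
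Let $F$ be convex on $Q$. Let $D_i$ be the average of $[F|_L]_k$ over the lines $L$ of the grid $Q_k$ in direction $e_i$, and put $D=\sum_iD_i$. All constants below are independent of $k$ and $F$.

The measures $\lambda_k$ and $\nu_k$ of the union are the products of those of the $\cA_i$. Replace the factors of $\lambda_k$ by those of $\nu_k$ one at a time, the $i$-th factor last. No replacement increases the integral of $F$. By goodness and \eqref{size}, the last one lowers it by at least a fixed positive multiple of $D_i/k$. So it suffices to prove that $[F]_k=O(D)$.

\emph{Step 1. Approximation by a multi-affine function.}
Let $\|\cdot\|$ be the $L^1$ norm for the uniform probability measure on $Q_k$. On a single line, let $\Pi$ be the least squares projection onto affine functions. Its kernel is $1+\frac{3k}{k+1}st$, so $\sup|\Pi h|$ is at most $4$ times the mean of $|h|$. Applying this to $h-\ell$ with $\ell$ affine gives $\sigma_k(|h-\Pi h|)=O([h]_k)$.

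Let $\Pi_i$ denote $\Pi$ acting in the $i$-th variable. Then $\|F-\Pi_iF\|=O(D)$, and the mean of $|F-\Pi_iF|$ over the grid points with $x_i=\pm1$ is also $O(D)$. The function $q=\Pi_1\cdots\Pi_rF$ is affine in each variable. By telescoping, $\|F-q\|=O(D)$.

\emph{Step 2. The mixed terms.}
Fix $i\neq j$, and put $\delta=\lceil k/2\rceil/k\geq\frac12$. Let $x\in Q_k$ satisfy $|x_i|,|x_j|\le1-\delta$. Such points make up at least $1/9$ of $Q_k$. Consider the central second differences at $x$ with steps $\delta(e_i\pm e_j)$. For $q$ they equal $\pm2\delta^2\partial_i\partial_jq(x)$, while for $F$ they are non-negative. So $2\delta^2|\partial_i\partial_jq(x)|$ is at most the sum of the absolute values of the two second differences of $F-q$.

The function $\partial_i\partial_jq$ does not depend on $x_i$ or $x_j$. Averaging over $x$ therefore gives $\|\partial_i\partial_jq\|=O(D)$. This function is fixed by $\Pi_1\cdots\Pi_r$, so its supremum and its coefficients are $O(D)$ as well. Hence all coefficients of $q$ of degree at least two are $O(D)$. If $\ell$ is the affine part of $q$, then $\|F-\ell\|=O(D)$.

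Finally, write $F-\ell=(F-\Pi_iF)+\Pi_i(F-\ell)$. By Step 1, the mean of $|F-\ell|$ over the grid points with $x_i=\pm1$ is $O(D)$. Thus $\sigma_k(|F-\ell|)=O(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By \eqref{base} and Lemma \ref{pert}, there is $m_0$ such that the rank one lists $(m',\pm1)$ and $(m',\pm2)$ are good for all $m'\geq m_0$. Their barycenters vanish by symmetry. Take $r\ge8$ with $\lfloor r/2\rfloor-2\geq m_0$, so that every $m_i\geq m_0$. By Lemma \ref{prod}, the entries $(m_i,\pm c_ie_i)$ form a good list $\cA$ of rank $r$.

The sum of the vectors of $B=Hb$ is fixed by $H$. It is thus a multiple of $(1,\dots,1)$ fixed by $-(1\,2)$, so it is zero. By Proposition \ref{hidden}, the barycenter hypothesis of Lemma \ref{pert} holds for $\cA$ and $B$. So the list of $X_2$ is good for all large $m$, and Lemma \ref{cube} gives Chow polystability for every $k\geq1$.
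\end{proof}

\section{$X_3$.}
For the list $(m,\pm m)$, the group $W$ contains $S_{m+1}\times S_{m+1}$. It also contains the involution that exchanges the two entries and sends $x$ to $-x$. So $X_3$ is symmetric. We show that $f=k|x|$ violates \eqref{HH} when $m\geq10k$. The reason is that $\lambda$ is so concentrated near $0$ that the corner of $|x|$ outweighs the greater spread of $\lambda_k$.

\begin{lemm}\label{psi}
For $\alpha>0$ let $\psi(\alpha)=\alpha\sum_{j\in\ZZ}|j|e^{-\alpha j^2}$. Then $\psi(\alpha)\le1-\alpha/12$ for $\alpha\le1$, $\psi(\alpha)<0.82$ for $\alpha\geq1$, and $\psi(\alpha)<0.55$ for $\alpha\geq2$.
\end{lemm}

\begin{proof}
Each term of $\psi$ decreases for $\alpha\geq1$. The last two claims follow from $\psi(1)=0.809\ldots$ and $\psi(2)=0.544\ldots$. For the first, apply the Euler--Maclaurin formula to $h(t)=te^{-\alpha t^2}$:
\[
\sum_{j\geq0}h(j)=\frac1{2\alpha}-\frac1{12}+\frac16\int_0^\infty B_3(\{t\})\,h'''(t)\,dt .
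\]
The Bernoulli polynomial satisfies $|B_3|\le\sqrt3/36<1/20$ on $[0,1]$. We have $h''(t)=\sqrt\alpha\,g(\sqrt\alpha\,t)$ with $g(s)=(4s^3-6s)e^{-s^2}$. The function $g$ vanishes at $0$ and at $\infty$. Its critical points on $(0,\infty)$ are given by $s^2=(3\mp\sqrt6)/2$, with values $-1.95\ldots$ and $0.53\ldots$. So $\int_0^\infty|h'''|<5\sqrt\alpha$, and $\psi(\alpha)\le1-\alpha/6+\alpha^{3/2}/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $m\geq10k$, and put $\vartheta=m/(m+1)$ and $R=k/\vartheta$. We use $(1-\vartheta^2)^{m+1}\le m^{-2}$ and $1-s^2\le e^{-s^2}$. By \eqref{u},
\begin{equation}\label{cont}
\mu(f)=R\,\frac{\int_0^\vartheta s(1-s^2)^m\,ds}{\int_0^\vartheta(1-s^2)^m\,ds}\geq R\,\frac{(1-m^{-2})/(2m+2)}{\frac12\sqrt{\pi/m}}=\frac R{\sqrt{\pi m}}\Big(1-\frac1m\Big).
\end{equation}

Under $\mu_k$, the integer $j=kx$ has probability proportional to
\[
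P(j)=\prod_{l=1}^m\Big(1-\frac{j^2}{R_l^2}\Big),\qquad R_l=R+\frac lm,
\]
for $|j|\le k$. Set $P(j)=0$ for $|j|>k$. The mean of the $R_l$ is $\bar R=R(1+\frac1{2k})$, so by convexity
\[
\sum_lR_l^{-2}\geq\alpha:=\frac m{\bar R^2}=\frac{m^3}{(m+1)^2(k+\frac12)^2}.
\]
It follows that $P(j)e^{\alpha j^2}$ is non-increasing in $|j|$. By Chebyshev's sum inequality, the mean of $|j|$ for the weights $P(j)$ is at most its mean for the weights $e^{-\alpha j^2}$. Poisson summation gives $\sum_je^{-\alpha j^2}\geq\sqrt{\pi/\alpha}$. Therefore
\begin{equation}\label{disc}
\mu_k(f)\le\frac{\psi(\alpha)}{\sqrt{\pi\alpha}}=\frac R{\sqrt{\pi m}}\Big(1+\frac1{2k}\Big)\psi(\alpha).
\end{equation}

By \eqref{cont} and \eqref{disc}, it suffices to show that $(1+\frac1{2k})\psi(\alpha)<1-\frac1{10k}$. We apply Lemma \ref{psi} in three cases.
\begin{itemize}
\item If $k\le3$, then $\alpha\geq2$, and the left side is less than $1.5\cdot0.55<0.9$.
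\item If $k\geq4$ and $\alpha\geq1$, the left side is less than $\frac98\cdot0.82<1-\frac1{40}$.
\item If $k\geq4$ and $\alpha<1$, we use $\alpha\geq\frac{10}k(\frac{40}{41})^2(\frac89)^2>\frac{15}{2k}$. The left side is at most $(1+\frac1{2k})(1-\frac5{8k})<1-\frac1{8k}$.
\end{itemize}
Thus $\mu_k(f)<\mu(f)$, and $(X_3,-kK_{X_3})$ is Chow unstable by Theorem \ref{crit}.
\end{proof}

\begin{rema}
We have not determined the optimal numbers. The smallest dimension in which Question \ref{Q} has a negative answer lies between $9$ and $859$. The best power of $n$ in Theorem \ref{eff} lies between $1$ and $8$.
\end{rema}

\end{document}
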